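# Exact Integral-Time Exponents in Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The integral-time bridge relation of dynamic multiscaling predicts the exponents $1+(\zeta_{p-M}-\zeta_p)/M$. We prove a sum rule for the time-integrated cumulants of any observable with $M$ energy fluxes. It holds in the GOY shell model and in the Galerkin-truncated Navier–Stokes equation, for decaying and randomly kicked turbulence, with any degree of hyperviscosity. Given only equal-time scaling, it shows that the exponents of these correlation functions are $1+(\zeta_{p-3M}-\zeta_p)/M$ instead. We also obtain a lower bound, with a sharp constant, on the integral times of autocorrelation functions. Finally, we exhibit a random-phase ensemble in which the usual fourth-order GOY structure function violates the bridge relation, although its disconnected part vanishes.

## 1. Introduction

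Near a critical point, one dynamic exponent links relaxation times to length scales. In turbulence the equal-time structure functions require infinitely many exponents $\zeta_p$, and a corresponding family of dynamic exponents is expected. L'vov, Podivilov and Procaccia [1] argued, by power counting in the equations of motion, that the order-$p$, degree-$M$ integral time at wavenumber $k$ scales as $k^{-z}$, with

$$z=z^{\rm br}_{p,M}\equiv 1+\frac{\zeta_{p-M}-\zeta_p}{M}.\tag{1}$$

They proposed this both for $M$-fold integrals of multi-time correlation functions and for two-time functions integrated with the weight $t^{M-1}$.

Mitra and Pandit [2] obtained (1) from a multifractal Ansatz. Pandit, Ray and Mitra [3] tested it in the GOY model, cutting off the integral when the normalised structure function falls to $0.6$. They found the same exponents for decaying and forced turbulence, and with and without hyperviscosity. A test in the Navier–Stokes equation is reported in [4]. More recently, Mailybaev [5] derived (1) from the hypothesis of hidden scale invariance, assuming that a cut-off at a multiple of the local turnover time can be removed.

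There have also been warnings. Kadanoff *et al.* [6] and Biferale *et al.* [7] argued phenomenologically that correlation functions with a nonzero disconnected part have tails involving all the larger eddies. Reference [7] therefore retains (1) only when that part vanishes. The closest exact result is due to Aumaître, Fauve and collaborators [8]: the injected power, the energy flux and the dissipation have equal spectra at zero frequency.

Here we compute untruncated integral times from the equations of motion, with no multifractal or hidden-symmetry assumption. We show that:

(a) time-integrated cumulants with the energy flux are exact derivatives of equal-time averages (Theorem 1);

(b) their exponents are, for all $M\ge1$ and all real $p>3M$,

$$z_{p,M}=1+\frac{\zeta_{p-3M}-\zeta_p}{M},\tag{2}$$

in both decaying and forced turbulence and for every hyperviscosity (Theorem 2);

(c) connected autocorrelation functions of order $p=2q$ have $z\le2\zeta_q-\zeta_{2q}$, also in the quasi-Lagrangian frame (Theorem 3);

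(d) a vanishing disconnected part does not guarantee (1), even for the structure function used in [3] (Theorem 4).

Statement (a) is unconditional. The others assume equal-time scaling, which (1) presupposes.

Section 2 defines the models and ensembles. Section 3 contains Theorems 1–3, and Section 4 proves the mixing property that they use. Section 5 treats the GOY structure function of [3]. Section 6 compares the exponents and states what remains open.

## 2. Equal-time Multiscaling

Both models have the form

$$\dot u=B(u,u)-\nu\Lambda u\tag{3}$$

on a finite-dimensional Euclidean space $H$. Here $B$ is bilinear, $u\cdot B(u,u)=0$, $\Lambda$ is symmetric and positive definite, and the energy is $|u|^2/2$. We denote by $H_0$ the large-scale subspace in which energy is supplied.

In the GOY model, $H=\mathbb C^N$, $k_n=k_02^n$, and

$$\dot u_n=i\big[k_nu_{n+1}u_{n+2}-\delta k_{n-1}u_{n-1}u_{n+1}-(1-\delta)k_{n-2}u_{n-1}u_{n-2}\big]^*-\nu\Lambda_nu_n ,$$

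with $\Lambda_n=(k_n/k_d)^\alpha k_n^2$, $\delta\neq1$, and $u_n=0$ outside $1\le n\le N$. The space $H_0$ consists of the first $n_0\ge2$ shells. We put $A_q=|u_n|^q$.

For the Navier–Stokes equation on the three-dimensional $2\pi$-torus, $H$ consists of the real, divergence-free fields with wave vectors $0<|\mathbf k|\le K$. The cut-off $K$ is arbitrarily large, the dissipation is the same as above, and $H_0$ consists of the modes with $|\mathbf k|\le2$. Here $A_q$ is the spatial average of $|\delta u_\parallel(\mathbf x,\mathbf r)|^q$, with $r=1/k_n$.

Let $E_n$ be the energy at wavenumbers up to $k_n$; we always assume that these include $H_0$. Let $J_n=-dE_n/dt$, evaluated along (3). In the GOY model,

$$J_n=-k_n\,{\rm Im}\Big[u_nu_{n+1}u_{n+2}+\tfrac{1-\delta}{2}u_{n-1}u_nu_{n+1}\Big]+\nu\sum_{m\le n}\Lambda_m|u_m|^2 .$$

Thus $J_n$ is the energy flux, and $J_n/k_n$ is a local quantity of order three, apart from the viscous term. We keep that term because it makes our identities exact. It drops out as $\nu\to0$ at fixed $n$ if the time-integrated cumulants of fixed shells stay bounded, as any dynamic-scaling Ansatz presumes.

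We use three ensembles, each with a strength $\Theta>0$.

**Decaying (D).** The initial velocity lies in $H_0$ and has a Gaussian density proportional to $e^{-|u|^2/2\Theta}$. We put $W=|u(0)|^2/2$. Equal-time averages are taken at a fixed time $t_0$.

**Forced (F).** Kicks $(t_j,a_j,\xi_j)$ form a Poisson process with intensity

$$\rho\,e^{-a^2/2\Theta}\,dt\,da\,\pi(d\xi),\qquad a>0.$$

The constant $\rho$ is fixed, and $\pi$ is a probability with a positive continuous density on the unit sphere of $H_0$. The total kick rate is $R=\rho\int_0^\infty e^{-a^2/2\Theta}da\propto\Theta^{1/2}$. A kick replaces $u$ by $u+s\xi$, where

$$s=\sqrt{(u\cdot\xi)^2+a^2}-u\cdot\xi ,$$

so that it adds exactly the energy $a^2/2$. (Random forcing with a prescribed energy input is used in simulations; see [9].) For a time interval $I$ we put $W(I)=\sum_{t_j\in I}a_j^2/2$. Averages are taken in the statistically steady state, and $t_0=0$.

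**Forced additively (F′).** This is the same as F, except that a kick replaces $u$ by $u+a\xi$.

The structure functions are $S_q(k_n;\Theta)=\langle A_q\rangle$. The symmetry $u(t)\mapsto\lambda u(\lambda t)$ maps $(\Theta,\nu,t_0)$ to $(\lambda^2\Theta,\lambda\nu,t_0/\lambda)$ and leaves $\rho$ unchanged. Hence $S_q/\Theta^{q/2}$ depends on $\Theta$ only through the Reynolds number, which is proportional to $\sqrt\Theta/\nu$, and, in D, through $t_0\sqrt\Theta$.

By *equal-time scaling of order $q$* we mean that, for $k_n$ in the inertial range,

$$S_q(k_n;\Theta_0)\ge c\,\Theta_0^{q/2}k_n^{-\zeta_q},\qquad S_q(k_n;\Theta)\le C\,\Theta^{q/2}k_n^{-\zeta_q}\quad(\Theta\le\Theta_0).\tag{4}$$

The positive constants $c,C$ are independent of $n$, $\nu$ and the truncation, and the inertial range grows without bound as $\nu\to0$. Only a bounded range of $\Theta_0/\Theta$ will be needed. We write $\asymp$ for two-sided bounds with constants of this kind.

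## 3. Dynamic Multiscaling

Let $\kappa$ denote a joint cumulant; for two arguments it is the covariance. For a real, measurable function $A$ on $H$ of at most polynomial growth, define

$$I_M[A]=\int\kappa\big(A(t_0),J_n(t_1),\dots,J_n(t_M)\big)\,dt_1\cdots dt_M .$$

Each $t_i$ runs over all times: $(0,\infty)$ in D, and $\mathbb R$ in F. The cumulant of $A_q$ with $M$ factors $J_n/k_n$ is a single-scale, time-dependent structure function of order $p=q+3M$. Its integral time is given by

$$({\cal T}_{p,M})^M=\frac{I_M[A_q]}{k_n^MS_p}.\tag{5}$$

The rule of [1], which trades each time integral for a factor $1/(k_n|u_n|)$, would assign it the exponent (1).

### 3.1 The sum rule

**Theorem 1.** *In the ensembles D and F, for every $\nu>0$, every $\alpha$, every truncation and every $M\ge1$, the integral $I_M[A]$ converges absolutely, $\langle A\rangle$ is smooth in $\Theta$, and*

$$I_M[A]=\Big(\Theta^2\frac{\partial}{\partial\Theta}\Big)^M\langle A\rangle .\tag{6}$$

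This is a turbulent counterpart of the canonical identity $\kappa(A,E)=T^2\partial_T\langle A\rangle$, with the time-integrated flux in place of the energy. The forced case needs the following lemma, proved in Section 4. We write $P_t$ for the Markov semigroup.

**Lemma 1.** *In F and F′ there is a unique steady state, and it has moments of all orders. For each $m\ge1$ there are $C_m,\gamma>0$ such that*

$$|P_tf(u)-\langle f\rangle|\le C_me^{-\gamma t}(1+|u|^m)\quad\text{whenever }|f|\le1+|u|^m .$$

*The constants are uniform for $\Theta$ in compact subsets of $(0,\infty)$.*

These constants may depend on $\nu$ and on the truncation. They serve only to justify limits and do not enter our results.

The lemma implies that cumulants decay. Take $M+1$ variables, each of which is either a polynomially bounded function of $u$ at one time, or $W(I)$ for an interval $I$ of length at most one. Suppose that together they span a time $D$. Then

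$$|\kappa|\le C'e^{-\gamma'D},\tag{7}$$

both in the steady state and for the process started from rest. Indeed, for large $D$ the variables split into an early and a late group, separated by a gap $g\ge(D-M-1)/M$. The conditional mean of any product of late variables, given the velocity at the end of the gap, is polynomially bounded. By the Markov property and Lemma 1, every mixed moment therefore factorises up to $O(e^{-\gamma g})$. A cumulant is a polynomial in the moments that vanishes when the two groups are independent, and (7) follows.

*Proof of Theorem 1.* Put $\theta=-1/\Theta$, so that $\partial_\theta=\Theta^2\partial_\Theta$. We use the standard property of exponential families: if a law depends on $\theta$ only through a factor $e^{\theta W}$ and the normalisation, then

$$\partial_\theta^M\langle Y\rangle=\kappa(Y,W,\dots,W),\tag{8}$$

with $M$ copies of $W$.

*Ensemble D.* The initial law has this form. Since $|u(t)|$ decays exponentially, the integrals converge absolutely, and $\int_0^\infty J_n\,dt=E_n(0)=W$. Equation (8) with $Y=A(u(t_0))$ is then (6).

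*Ensemble F.* Start from rest at time zero. The law of the kicks in $(0,t]$ depends on $\theta$ through $e^{\theta W((0,t])}$, and $u(t)$ is a function of these kicks that does not involve $\theta$. So (8) applies to $Y=A(u(t))$.

For integer $t$, write $W((0,t])=\sum_{j=1}^tw_j$, where $w_j=W((t-j,t-j+1])$. The right side of (8) becomes a sum of the cumulants $\kappa(A(t),w_{j_1},\dots,w_{j_M})$. By (7), these are bounded by $C'e^{-\gamma'\max j_i}$. By Lemma 1, each converges to its steady-state value as $t\to\infty$, locally uniformly in $\theta$. Hence $\langle A(u(t))\rangle$ and all its $\theta$-derivatives converge locally uniformly. The steady-state average is therefore smooth, and

$$\partial_\theta^M\langle A\rangle=\lim_{T\to\infty}\kappa\big(A(0),W((-T,0]),\dots,W((-T,0])\big).\tag{9}$$

This step also holds in F′.

The future input $W((0,T])$ is independent of the pair $A(0)$, $W((-T,0])$. We may thus replace $(-T,0]$ by $(-T,T]$ in (9). In F the energy balance reads

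$$\int_{-T}^TJ_n\,dt=W((-T,T])-E_n(T)+E_n(-T).\tag{10}$$

Substitute (10) in (9) and expand. Any term containing $E_n(\pm T)$ is a sum of $O(T^{M-1})$ cumulants, each spanning a time at least $T$. By (7) it tends to zero. The same bound gives the absolute convergence of $I_M[A]$, and (6) follows. ∎

### 3.2 The exponents

Combining (6) with the symmetry of Section 2 gives, in the steady state,

$$I_1[A_q]=\tfrac12\Theta\,(q-\nu\partial_\nu)S_q .$$

Wherever $S_q$ is insensitive to the viscosity, in the sense that its first $M$ derivatives in $\ln\nu$ are negligible, (6) reduces to

$$I_M[A_q]=\frac q2\Big(\frac q2+1\Big)\cdots\Big(\frac q2+M-1\Big)\Theta^MS_q .$$

This gives the amplitude as well as the exponent. The next theorem obtains the exponent without any assumption on derivatives, by averaging over a fixed range of Reynolds numbers.

**Theorem 2.** *Assume (4) for some $q>0$, in D or in F, and let $M\ge1$. There are a number $L$ and a probability density on $[\Theta_0/L^M,\Theta_0]$, depending only on $q$, $M$, $C/c$ and $\Theta_0$, for which the average of $I_M[A_q]$ satisfies*

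$$\overline{I_M[A_q]}\asymp k_n^{-\zeta_q}.\tag{11}$$

*If also $S_p(k_n;\Theta_0)\asymp k_n^{-\zeta_p}$ for $p=q+3M$, then the time (5), formed from this average, satisfies ${\cal T}_{p,M}\asymp k_n^{-z_{p,M}}$ with the exponent (2).*

In particular, $I_M[A_q]$ cannot follow any other power law uniformly in this range of $\Theta$. If $\zeta_p$ is strictly increasing, (2) is strictly smaller than (1) for every $M$ and every $p>3M$.

*Proof.* Put $\beta=1/\Theta$, and regard $S_q$ as a function $S(\beta)$. Theorem 1 says that $I_M=(-1)^MS^{(M)}(\beta)$. Take $L\ge2$ and $\beta_j=L^j/\Theta_0$ for $0\le j\le M$.

By the Hermite–Genocchi formula, $M!$ times the divided difference of $S$ at these nodes is an average of $S^{(M)}$ over $[\beta_0,\beta_M]$. The weight is a probability density that depends only on the nodes. For this density,

$$\overline{I_M}=M!\sum_{j=0}^M\frac{S(\beta_j)}{\prod_{i\ne j}(\beta_i-\beta_j)} .$$

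The term $j=0$ is positive. For $i\neq j$, the distance $|\beta_i-\beta_j|$ lies between $\frac12\max(\beta_i,\beta_j)$ and $\max(\beta_i,\beta_j)$. Moreover,

$$\prod_{i\ne j}\max(\beta_i,\beta_j)=\Theta_0^{-M}L^{M(M+1)/2+j(j-1)/2}$$

is smallest for $j=0$. By (4), each term with $j\ge1$ is therefore at most $2^M(C/c)L^{-q/2}$ times the term $j=0$ in absolute value.

Choose $L$ so that $M2^M(C/c)L^{-q/2}\le\frac12$. The sum then lies between one half and three halves of its first term, which proves (11). Finally, (5) gives $({\cal T}_{p,M})^M\asymp k_n^{-M-\zeta_q+\zeta_p}$. ∎

The energy balance also shows what power counting misses. In F, future kicks are independent of the present, so the balance on $(0,T]$ gives

$$\int_0^\infty\kappa\big(A(0),J_n(t)\big)\,dt=\kappa(A,E_n).$$

In the GOY model, the difference $J_n-J_{n-1}$ is a total time derivative. For it the corresponding integral is $\kappa(A_q,|u_n|^2/2)$, a local quantity of order $q+2=p-1$, as (1) requires. The argument of [1] integrates such total derivatives and assigns the same scaling to their separate terms. It does not detect the part of $J_n$ that is common to all shells, and this part produces (6).

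### 3.3 Autocorrelation functions

**Theorem 3.** *In F and F′, let $C_A(t)=\kappa(A(0),A(t))$. Then*

$$\int_0^\infty C_A(t)\,dt\ \ge\ \frac{2}{3R}\big(\Theta\,\partial_\Theta\langle A\rangle\big)^2 .\tag{12}$$

*Equality holds in F for $A=J_n$.*

*For the Navier–Stokes equation, the bound for $A_q$ also holds for the connected autocorrelation of $|\delta u_\parallel|^q$ along a fluid trajectory with a uniformly distributed starting point. In that case the integral is understood as $\liminf_{T\to\infty}\int_0^T(1-t/T)C(t)\,dt$, which is the ordinary integral whenever the latter converges.*

*If (4) holds at orders $q$ and $2q$, then any power law $S_{2q}^{-1}\int_0^\infty C_{A_q}dt\asymp k_n^{-z}$ that is uniform on $[\Theta_0/L,\Theta_0]$, with $L=(2C/c)^{2/q}$, must have*

$$z\le2\zeta_q-\zeta_{2q}.\tag{13}$$

Inequality (12) is a fluctuation–response inequality of the Cramér–Rao type; see [10]. What is specific here is that the response is fixed by the scaling symmetry, and that the constant is independent of the scale and of the viscosity.

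*Proof.* Let $Y_T=\int_0^TA\,dt$ and $W_T=W((0,T])$. By (9) and the independence of future kicks,

$$\kappa(Y_T,W_T)=\int_0^T\kappa\big(A(t),W((0,t])\big)\,dt=T\,\Theta^2\partial_\Theta\langle A\rangle+o(T).$$

By (7), ${\rm Var}\,Y_T=2T\int_0^\infty C_A\,dt+o(T)$. Also ${\rm Var}\,W_T=RT\langle a^4\rangle/4=3R\Theta^2T/4$. The Cauchy–Schwarz inequality gives (12).

For $A=J_n$ in F, the energy balance gives $\int_0^\infty C_A\,dt=3R\Theta^2/8$; this is the relation of [8]. Since $\langle J_n\rangle=R\Theta/2\propto\Theta^{3/2}$, the right side of (12) has the same value.

Now let the particle start from a uniformly distributed point, independent of the flow. By incompressibility, its position is uniform at all times, conditionally on the whole velocity history. The quasi-Lagrangian process $|\delta u_\parallel|^q$ is therefore stationary, and the conditional mean of its time integral is $\int_0^TA_q\,dt$. By Jensen's inequality its variance is at least that of $\int_0^TA_q\,dt$. For a stationary process this variance equals $2T\int_0^T(1-t/T)C(t)\,dt$, which proves the second assertion.

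Lastly, (4) and the choice of $L$ give

$$\int_{\Theta_0/L}^{\Theta_0}\partial_\Theta S_q\,d\Theta\ \ge\ \tfrac12c\,\Theta_0^{q/2}k_n^{-\zeta_q}.$$

By (12), $\int_0^\infty C_{A_q}dt\ge c'k_n^{-2\zeta_q}$ at some $\Theta$ in this range. Dividing by $S_{2q}\le C'k_n^{-\zeta_{2q}}$ gives (13). ∎

The bound (13) contradicts (1) whenever $2\zeta_q<1+\zeta_{2q-1}$. If $\zeta_p$ is strictly increasing and $\zeta_3=1$, this holds for all $1\le q\le3$, that is, for all orders from two to six.

## 4. The Statistically Steady State

We now prove Lemma 1. Mixing under degenerate additive Poisson kicks is treated in [11]. The kicks in F depend on the state, so we give a direct proof. It uses the classical accessibility argument of control theory [12] and bracket computations of the kind made in [13].

*Step 1: the nonlinearity reaches all modes.* Let $V$ be the smallest subspace that contains $H_0$ and is closed under $\tilde B(e,e')=B(e,e')+B(e',e)$. We claim that $V=H$.

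In the GOY model, take $e$ in shell $n-2$ with amplitude $x$, and $e'$ in shell $n-1$ with amplitude $y$. Then $\tilde B(e,e')$ is supported on shells $n-3$ and $n$. Its component in shell $n$ is a nonzero multiple of $(xy)^*$, because $\delta\ne1$. The claim follows by induction.

For the Navier–Stokes equation, complexify $V$. The modes $\mathbf a\,e^{i\mathbf k\cdot\mathbf x}$ and $\mathbf b\,e^{i\mathbf l\cdot\mathbf x}$ produce the mode $\mathbf k+\mathbf l$. Its amplitude is proportional to the part of $(\mathbf a\cdot\mathbf l)\mathbf b+(\mathbf b\cdot\mathbf k)\mathbf a$ orthogonal to $\mathbf k+\mathbf l$. Suppose that $\mathbf k,\mathbf l$ are not parallel and have different lengths, and let $\mathbf n$ be a unit normal to both.

- The choice $\mathbf a=\mathbf n$, $\mathbf b=\mathbf n\times\mathbf l$ gives a nonzero multiple of $\mathbf n$.
- The choice $\mathbf a=\mathbf n\times\mathbf k$, $\mathbf b=\mathbf n\times\mathbf l$ gives a nonzero multiple of $\mathbf n\times(\mathbf l-\mathbf k)$. The scalar product of this vector with $\mathbf n\times(\mathbf k+\mathbf l)$ is $|\mathbf l|^2-|\mathbf k|^2\ne0$.

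Both polarisations are thus generated. Every lattice vector $\mathbf m$ with $|\mathbf m|>2$ is a sum of such a pair of shorter vectors. If $\mathbf m$ is not on an axis, choose $m_i\neq0$ and take $\mathbf l={\rm sgn}(m_i)\mathbf e_i$. If $\mathbf m=(j,0,0)$ with $j\ge3$, take $\mathbf l=(1,-1,0)$; the other axes are symmetric. Induction on $|\mathbf m|$ proves the claim.

*Step 2: finitely many kicks reach an open set.* Let $b$ be the vector field (3) and $\varphi_t$ its flow. The flow is real analytic and is defined for all real $t$, since $|u|$ grows at most exponentially. For $\tau\in\mathbb R^j$ and $y\in H_0^j$, put

$$G_\tau(y)=\varphi_{\tau_j}\big(y_j+\varphi_{\tau_{j-1}}(y_{j-1}+\cdots+\varphi_{\tau_1}(y_1))\big).$$

Let $d$ be the largest rank of $\partial G_\tau/\partial y$ over all $j,\tau,y$. Near a point where it is attained, the image of $G_\tau$ is a $d$-dimensional submanifold $\cal M$.

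Let $g$ be any finite composition of flow maps and translations by elements of $H_0$. The vectors of $H_0$ are tangent to $g\cal M$ everywhere, since otherwise one more translation would increase the rank. The smooth vector fields tangent to every $g\cal M$ form a Lie algebra $\mathfrak g$, which therefore contains the constant fields in $H_0$.

This algebra is invariant under push-forward by $\varphi_t$. Differentiating in $t$ shows that $[Y,b]\in\mathfrak g$ whenever $Y\in\mathfrak g$. For constant fields $e,e'\in\mathfrak g$ we obtain $[e',[e,b]]=\tilde B(e,e')\in\mathfrak g$. By Step 1, $\mathfrak g$ contains all constant fields, so $d=\dim H$.

Fix a $j$ for which this rank is attained. By analyticity, the rank is full for a dense set of $(\tau,y)$. The set where all $\tau_i>0$ and each translation strictly increases $|u|$ is open and nonempty. It therefore contains a point $(\tau^*,y^*)$ of full rank.

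*Step 3: Harris's theorem.* We use the following form [14]. Suppose that a Markov kernel satisfies $PU\le\frac12U+K_0$ for some $U\ge0$, and that $P(u,\cdot)\ge\eta\mu_0$ on $\{U\le8K_0\}$, where $\eta>0$ and $\mu_0$ is a probability measure. Then $P$ has a unique invariant probability, and its iterates converge geometrically in the norm weighted by $1+U$. The constants depend only on $K_0$ and $\eta$.

In both F and F′ a kick increases $|u|$ by at most $a$. If $\sigma>0$ is the smallest eigenvalue of $\nu\Lambda$, then

$$|u(t)|\le e^{-\sigma t}|u(0)|+\sum_{0<t_j\le t}a_je^{-\sigma(t-t_j)} .\tag{14}$$

All moments of the sum are bounded uniformly in $t$. So $U=|u|^m$ satisfies the first condition for $P=P_T$ and all large $T$, with $K_0$ independent of $T$.

In both ensembles, the jump $y$ caused by a kick has a density on $H_0$. This density is positive and jointly continuous in $(u,y,\Theta)$ on the set $|u+y|>|u|$. Consider the event that no kick occurs until about the time $T-\sum_i\tau_i^*$, and that exactly $j$ kicks follow, with subsequent free intervals close to the $\tau_i^*$. This event has positive probability.

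For large $T$, the velocity just before the first kick is arbitrarily close to zero, uniformly on $\{U\le8K_0\}$. The joint density of the jumps is bounded below near $y^*$. By Step 2 and the implicit function theorem, the law of $u(T)$ dominates a fixed multiple of Lebesgue measure on a fixed ball. This is the second condition.

All these bounds are locally uniform in $\Theta$. Harris's theorem gives Lemma 1 at multiples of $T$, and (14) extends it to all times. ∎

## 5. The GOY Shell Model

The time-dependent structure function and the integral times used in [3] are

$$F_p(k_n,t_0,t)=\big\langle[u_n(t_0)u_n^*(t_0+t)]^{p/2}\big\rangle,\qquad {\cal T}^I_{p,M}=\Big[\frac1{S_p(k_n,t_0)}\int_0^\infty F_p\,t^{M-1}dt\Big]^{1/M}.$$

With random phases, $\langle u_n^{p/2}\rangle=0$ for even $p$. The disconnected part then vanishes, and this is the case in which [7] retains the bridge relation. We show that it can nevertheless fail.

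**Theorem 4.** *Consider the ensemble D with $n_0=2$, and let $p$ be a positive multiple of four. Then $\langle u_n^{p/2}\rangle=0$ at all times. Let $I$ be a fixed bounded time interval. Suppose that, in the inertial range, $S_{p/2}\ge ck_n^{-\zeta_{p/2}}$ during $I$, and $S_p\le Ck_n^{-\zeta_p}$ during and after $I$. Then, for every $M\ge1$,*

$$\frac1{|I|}\int_I{\cal T}^I_{p,M}\,dt_0\ \ge\ \frac{c^2|I|}{2CM^{1/M}}\;k_n^{-(2\zeta_{p/2}-\zeta_p)} .$$

*For $p=4$ and $M=1$ this contradicts (1) whenever $\zeta_3=1$ and $\zeta_2<1$.*

*Proof.* The GOY equations have the well-known symmetry $u_n\mapsto e^{i\phi_n}u_n$, where $\phi_n+\phi_{n+1}+\phi_{n+2}=0$ for all $n$. They also leave the purely imaginary velocities invariant.

The phases $\phi_1,\phi_2$ are free, so any initial condition on the first two shells can be rotated into this invariant subspace. Hence

$$u_n(t)=ie^{i\phi_n}v_n(t),$$

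with $v_n$ real and $\phi_n$ constant in time. Each $\phi_n$ is one of $\phi_1$, $\phi_2$ and $-\phi_1-\phi_2$. It is uniformly distributed and independent of $v$, so $\langle u_n^{p/2}\rangle=0$.

Since $p/2$ is even, $F_p=\langle Y(t_0)Y(t_0+t)\rangle$ with $Y=|u_n|^{p/2}\ge0$. Therefore

$$\int_Idt_0\int_0^\infty F_p\,dt\ \ge\ \frac12\Big\langle\Big(\int_IY\,dt\Big)^2\Big\rangle\ \ge\ \frac12c^2|I|^2k_n^{-2\zeta_{p/2}} .$$

By the Cauchy–Schwarz inequality, $0\le F_p\le F_{\max}\equiv Ck_n^{-\zeta_p}$ for $t_0\in I$. Among functions with these bounds and a given integral, $\int_0^\infty t^{M-1}F_p\,dt$ is smallest when $F_p=F_{\max}$ on an initial interval. This gives

$${\cal T}^I_{p,M}\ge M^{-1/M}F_{\max}^{-1}\int_0^\infty F_p\,dt .$$

Averaging over $t_0$ proves the bound. Finally, $2\zeta_2-\zeta_4<1+\zeta_3-\zeta_4$ when $\zeta_3=1$ and $\zeta_2<1$. ∎

## 6. Results and Conclusions

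Table 1 evaluates our formulae for $M=1$ with the equal-time exponents measured in [3] for $\alpha=0$:

$$\zeta_1,\dots,\zeta_6=0.380,\ 0.709,\ 1.000,\ 1.266,\ 1.51,\ 1.74 .$$

No new simulation is involved.

**Table 1.** Integral-time exponents of degree one.

| order $p$ | bridge relation (1) | flux correlations, Eq. (2) | autocorrelations, bound (13) |
|---|---|---|---|
| 2 | 0.67 | – | $\le0.05$ |
| 4 | 0.73 | 0.11 | $\le0.15$ |
| 5 | 0.76 | 0.20 | – |
| 6 | 0.77 | 0.26 | $\le0.26$ |

The discrepancy is already present in Kolmogorov scaling. With $\zeta_p=p/3$, Eq. (1) gives $2/3$, whereas (2) and (13) give zero. The untruncated integrals are thus governed by the largest eddies, as the tails proposed in [6, 7] suggest. Theorems 1 and 2 turn that expectation into exact amplitudes and exponents for flux correlations, at every degree $M$ and every order $p>3M$.

The relation (2) has the universality sought in [3]: it is the same for decaying and forced turbulence, and for every hyperviscosity. The amplitude, however, depends on how the energy input fluctuates. For initial conditions with fixed moduli and random phases, as in [3], $\int_0^\infty J_n\,dt=E_n(0)$ is not random. Then $I_M$ vanishes identically, which is not the bridge value either.

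Several matters are not settled here.

- We have not proved the equal-time scaling (4) itself.
- Theorems 3 and 4 give one-sided bounds on exponents.
- Theorem 4 relies on frozen phases. We neither prove nor disprove (1) for $F_p$ with generic complex data, or for real-space functions with a single signed increment at the later time.
- Our results concern untruncated integrals. They do not conflict with the cut-off times measured in [3], and they say nothing about derivative times.

The sum rule (6) holds at every Reynolds number, so it can be tested without a long inertial range. Such a test needs only a record of the energy flux and equal-time structure functions at neighbouring values of $\Theta$.

## References

[1] V. S. L'vov, E. Podivilov and I. Procaccia, Phys. Rev. E **55**, 7030 (1997); see also arXiv:chao-dyn/9607011.

[2] D. Mitra and R. Pandit, Phys. Rev. Lett. **93**, 024501 (2004).

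[3] R. Pandit, S. S. Ray and D. Mitra, Eur. Phys. J. B **64**, 463 (2008).

[4] L. Biferale, E. Calzavarini and F. Toschi, *Multi-time multi-scale correlation functions in hydrodynamic turbulence*, arXiv:1103.5604.

[5] A. A. Mailybaev, *Multi-time scale-invariance of turbulence in a shell model*, arXiv:2501.06321, Section V C.

[6] L. Kadanoff, D. Lohse, J. Wang and R. Benzi, Phys. Fluids **7**, 617 (1995).

[7] L. Biferale, G. Boffetta, A. Celani and F. Toschi, Physica D **127**, 187 (1999).

[8] S. Aumaître, S. Fauve, S. McNamara and P. Poggi, Eur. Phys. J. B **19**, 449 (2001); S. Aumaître and S. Fauve, *Turbulent intermittency as a consequence of stationarity of the energy balance*, EGU General Assembly 2022, EGU22-3918.

[9] K. Alvelius, Phys. Fluids **11**, 1880 (1999).

[10] A. Dechant and S.-i. Sasa, *Fluctuation-response inequality out of equilibrium*, arXiv:1804.08250.

[11] V. Nersesyan and R. Raquépas, *Exponential mixing under controllability conditions for SDEs driven by a degenerate Poisson noise*, arXiv:1903.08089.

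[12] H. J. Sussmann and V. Jurdjevic, J. Differential Equations **12**, 95 (1972).

[13] W. E and J. C. Mattingly, Comm. Pure Appl. Math. **54**, 1386 (2001); M. Romito, J. Stat. Phys. **114**, 155 (2004).

[14] M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, Progr. Probab. **63**, 109 (2011).
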